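\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb,mathrsfs}
\usepackage[arrow,matrix]{xy}

\numberwithin{equation}{subsection}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[equation]{Example}
\newtheorem{remk}[equation]{Remark}

\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hocolim}{Hocolim}
\DeclareMathOperator{\gl}{gl.dim}
\DeclareMathOperator{\pd}{proj.dim}
\newcommand{\Mod}{\mathrm{Mod}\text{-}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal T}
\newcommand{\R}{\mathscr R}
\newcommand{\xto}{\xrightarrow}

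\begin{document}

\title{A short proof that Franke's functor is an equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a symmetric ring spectrum whose homotopy ring is concentrated in degrees divisible by $N\geq 2$ and has graded global dimension less than $N$. We give a short proof that Franke's functor from the derived category of $\pi_*R$ to the homotopy category of $R$-modules is an equivalence. This contains Patchkoria's theorem on objects of dimension at most three. The proof rests on one lemma: the functor takes a short exact sequence to the first two maps of a distinguished triangle. The third map never has to be identified. When the global dimension is less than $N-1$, the lemma also shows that the equivalence is triangulated.
\end{abstract}

\subjclass[2020]{55P42, 18G80, 18N40}
\keywords{module spectrum, stable model category, triangulated category, Franke's functor}

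\maketitle

\section{Introduction}
\setcounter{subsection}{1}

Fix an integer $N\geq 2$ and a symmetric ring spectrum $R$ whose homotopy ring is \emph{$N$-sparse}, that is, zero in all degrees not divisible by $N$. If the graded global dimension $\gl\pi_*R$ is less than $N$, a construction of Franke \cite{F96}, carried out for module spectra by Patchkoria \cite{Pat12}, gives a functor
\[\R\colon \D(\pi_*R)\longrightarrow \Ho(\Mod R)\]
from the derived category of differential graded $\pi_*R$-modules to the homotopy category of $R$-modules. It turns homology into homotopy groups. In particular it preserves the \emph{dimension} of an object, by which we mean the projective dimension of its homology or homotopy.

Franke's argument that $\R$ is an equivalence has a gap, pointed out in \cite{Pat12}: it needs $\R$ to send the triangles of an Adams resolution to distinguished triangles. Assuming $\gl\pi_*R<N-1$, Patchkoria showed that $\R$ is an equivalence on objects of dimension at most two \cite{Pat12}, and then at most three \cite{Pat17}. These proofs construct diagram models for special classes of triangles, and in dimension three they combine the special cases by the octahedral axiom. Later Patchkoria and Pstr\k{a}gowski \cite{PP21}, following the strategy of \cite{Pst21}, proved that the two categories are equivalent whenever $\gl\pi_*R<N$, and obtained equivalences of higher homotopy categories as well. Their equivalence is not constructed from $\R$. It comes from Goerss--Hopkins obstruction theory in a derived $\infty$-category attached to a homology theory.

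We show that Franke's own functor can be treated in all dimensions at once, by an elementary argument.

\begin{theo}\label{main}
Let $R$ be a symmetric ring spectrum such that $\pi_*R$ is $N$-sparse, $N\geq 2$, and $\gl\pi_*R<N$. Then $\R\colon\D(\pi_*R)\to\Ho(\Mod R)$ is an equivalence of categories.
\end{theo}

Since $\R$ preserves dimension, this gives:

\begin{coro}\label{maincoro}
Under the same hypotheses, $\R$ restricts to an equivalence between the full subcategories of objects of dimension at most $n$, for every $n\geq 0$.
\end{coro}

The case $n=3$, $\gl\pi_*R<N-1$ is the main theorem of \cite{Pat17}.

The idea is to ask less of $\R$. The five lemma needs only that $[\R(-),W]$ be a cohomological functor for every $W$, and this is a condition on two consecutive maps of a triangle. It is therefore enough to show that $\R$ takes a short exact sequence to the first two maps of \emph{some} distinguished triangle. That is Lemma \ref{key}. Now $\R$ is a homotopy colimit of crown-shaped diagrams, and the failure of a short exact sequence to give a triangle of such diagrams is measured by one further diagram. We check that its homotopy colimit vanishes for degree reasons. An induction on dimension finishes the proof.

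The whole argument is Subsection \ref{mainsec}. It uses the definition of $\R$ and a standard lemma on projective objects. It uses none of the results of \cite{Pat12,Pat17} on low dimensional objects or special triangles, no spectral sequence, and not even the fact that $\R$ commutes with suspension. The definition of $\R$ depends on Franke's description of differential graded modules by diagrams (Proposition \ref{Qequi}). In the range of \cite{Pat17} this is proved in \cite{Pat12}. We prove it in the appendix, so that the paper is self-contained.

Lemma \ref{key} has a second consequence, which is not needed for Theorem \ref{main}.

\begin{theo}\label{maintr}
If moreover $\gl\pi_*R<N-1$, then there is a natural isomorphism $\R(M[1])\cong\Sigma\R(M)$ which makes $\R$ a triangulated equivalence.
\end{theo}

For $\gl\pi_*R=1$, $N\geq4$ and for $\gl\pi_*R=2$, $N\geq 5$, this was proved with derivators in \cite{Pat16} and \cite{Pat17}, respectively. Both theorems hold in Franke's setting of abelian categories (Subsection \ref{general}). In particular, Franke's algebraic model for $E(1)$-local spectra is triangulated equivalent to their homotopy category also at $p=3$, a case left open in \cite{Pat17}.

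\section{Preliminaries}

\subsection{Graded homological algebra}\label{graded}

Let $A$ be an $N$-sparse graded ring, $N\geq2$. For $i\in\Z/N\Z$ let $\B[i]$ be the category of graded right $A$-modules concentrated in degrees congruent to $i$. Each graded module is naturally the sum of $N$ \emph{components}, one in each $\B[i]$. The category $\B[i]$ is closed under submodules, quotients and extensions, and every map from an object of $\B[i]$ to an object of $\B[j]$ is zero if $i\neq j$.

We write $\Mod A$ for the category of differential graded modules $(M,\,d\colon M\to M[1])$, and $Z_*M$, $B_*M$, $H_*M$ for cycles, boundaries and homology. Inverting the quasi-isomorphisms gives $\D(A)$. The mapping cone of a chain map $f\colon M\to L$ is $C(f)=M[1]\oplus L$ with $d(m,l)=(-dm,fm+dl)$. It lies in a short exact sequence
\begin{equation}\label{cone}
0\to L\xto{\iota}C(f)\xto{\partial}M[1]\to 0,
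\end{equation}
and the distinguished triangles of $\D(A)$ are those isomorphic to some $(f,\iota,\partial)$.

\subsection{Stable model categories and triangulated categories}

From now on $\M$ is a simplicial stable model category, $S$ is a compact generator of the triangulated category $\Ho(\M)$, and $\pi_*=[S,-]_*$. We assume throughout that
\[A=\pi_*S\ \text{ is $N$-sparse},\qquad N\geq 2,\qquad \gl A<N.\]
The theorems of the introduction are the case $\M=\Mod R$, $S=R$. Square brackets denote morphisms in a homotopy or derived category. The following standard fact (see \cite[Lemma 2.2.2]{Pat12}) is clear for free modules and follows in general by passing to retracts.

\begin{lem}\label{proj}
Let $(\T,h)$ be $(\Ho(\M),\pi_*)$ or $(\D(A),H_*)$.

{\rm (i)} If $hP$ is projective, then $h\colon[P,W]\to\Hom_A(hP,hW)$ is bijective for all $W$.

{\rm (ii)} Every projective graded $A$-module is isomorphic to $hP$ for some $P\in\T$.
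\end{lem}

By (i), $h$ detects zero objects and hence isomorphisms. Put $\dim W=\pd hW$, with $\dim 0=0$. If $\dim W>0$, then realizing an epimorphism from a projective module onto $hW$ gives a distinguished triangle
\begin{equation}\label{res}
W'\to P\to W\to\Sigma W',\qquad \dim P=0,\quad \dim W'<\dim W.
\end{equation}

\subsection{Franke's functor}

We recall the construction from \cite{F96} and \cite[Section 3]{Pat12}. The poset $\C_N$ has elements $\beta_i,\zeta_i$ for $i\in\Z/N\Z$, with $\beta_i<\zeta_i$ and $\beta_{i-1}<\zeta_i$. A diagram $X\in\M^{\C_N}$ consists of maps
\[l_i\colon X_{\beta_i}\to X_{\zeta_i},\qquad k_i\colon X_{\beta_{i-1}}\to X_{\zeta_i}.\]
Diagrams are tacitly replaced by cofibrant ones. Let $C_iX$ be the mapping cone of $k_i$. Evaluation at a vertex, $C_i$ and $\Hocolim$ are triangulated functors $\Ho(\M^{\C_N})\to\Ho(\M)$. The colimit of $X$ is the coequalizer of $l=\bigvee l_i$ and $k=\bigvee k_i$, so for every $X$ there is a distinguished triangle
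\begin{equation}\label{coeq}
\bigvee_i X_{\beta_i}\xto{\,l-k\,}\bigvee_i X_{\zeta_i}\longrightarrow\Hocolim X\longrightarrow\Sigma\bigvee_i X_{\beta_i}.
\end{equation}

Let $\LL\subset\Ho(\M^{\C_N})$ be the full subcategory of those $X$ for which, for all $i$, the modules $\pi_*X_{\beta_i}$ and $\pi_*X_{\zeta_i}$ lie in $\B[i]$ and $\pi_*l_i$ is injective. For such $X$ we have $\pi_*k_i=0$, which gives short exact sequences
\[0\to\pi_*X_{\zeta_i}\to\pi_*C_iX\to(\pi_*X_{\beta_{i-1}})[1]\to 0.\]
Define $\Q\colon\LL\to\Mod A$ by $\Q X=\bigoplus_i\pi_*C_iX$, with differential
\[\pi_*C_iX\twoheadrightarrow(\pi_*X_{\beta_{i-1}})[1]\xto{\pi_*l_{i-1}[1]}(\pi_*X_{\zeta_{i-1}})[1]\hookrightarrow(\pi_*C_{i-1}X)[1].\]
Thus there are natural identifications
\begin{equation}\label{dict}
\Q X=\bigoplus_i\pi_*C_iX,\qquad Z_*\Q X=\bigoplus_i\pi_*X_{\zeta_i},\qquad B_*\Q X=\bigoplus_i\pi_*X_{\beta_i},
\end{equation}
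in which the $i$-th summands are the components in $\B[i]$ and $\pi_*l$ is the inclusion of the boundaries into the cycles. In particular $\pi_*(l-k)=\pi_*l$ is injective, and \eqref{coeq} gives a natural isomorphism $\pi_*\Hocolim X\cong H_*\Q X$.

\begin{prop}[Franke]\label{Qequi}
The functor $\Q\colon\LL\to\Mod A$ is an equivalence of categories.
\end{prop}

See \cite[Section 3.3]{Pat12} for $\gl A<N-1$, or the appendix. Choose an inverse $\Q^{-1}$. The functor $\Hocolim\circ\,\Q^{-1}$ inverts quasi-isomorphisms, so it induces \emph{Franke's functor}
\[\R\colon\D(A)\longrightarrow\Ho(\M),\qquad \pi_*\circ\R\cong H_*.\]
It preserves finite sums and is therefore additive. (When $\gl A=N-1$, \cite{Pat12} inverts $\Q$ only on a subcategory containing the cofibrant modules. The resulting functor is isomorphic to this one.)

\section{Classification of module spectra}

\subsection{The main theorem}\label{mainsec}

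Everything follows from the next lemma.

\begin{lem}\label{key}
For every short exact sequence $0\to M'\xto{f}M\xto{g}M''\to0$ in $\Mod A$ there is a morphism $\delta$ such that the triangle
\[\R(M')\xto{\R(f)}\R(M)\xto{\R(g)}\R(M'')\xto{\ \delta\ }\Sigma\R(M')\]
is distinguished.
\end{lem}

\begin{proof}
Applying $\Q^{-1}$ gives maps $X'\xto{u}X\xto{v}X''$ in $\LL$ with $vu=0$. In $\Ho(\M^{\C_N})$ choose distinguished triangles
\[X'\xto{u}X\xto{p}Y\xto{s}\Sigma X',\qquad\quad T\longrightarrow Y\xto{w}X''\longrightarrow\Sigma T,\]
where $w$ is any map with $wp=v$. The diagrams $Y$ and $T$ need not lie in $\LL$. We show that $\Hocolim T=0$. Then $\Hocolim(w)$ is invertible, and applying $\Hocolim$ to the first triangle proves the lemma, with
\begin{equation}\label{delta}
\delta=\Hocolim(s)\circ\Hocolim(w)^{-1}.
\end{equation}

First apply $\pi_*C_i$. By \eqref{dict}, the maps $u$ and $v$ become a component of the given short exact sequence. So $\pi_*C_i(u)$ is injective, and both $\pi_*C_i(p)$ and $\pi_*C_i(v)$ are cokernels of it. Hence $\pi_*C_i(w)$ is bijective and $C_iT=0$. In other words, \emph{every $k_i\colon T_{\beta_{i-1}}\to T_{\zeta_i}$ is an isomorphism in $\Ho(\M)$}.

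Next apply $\pi_*(-)_{\beta_i}$. By \eqref{dict}, the maps $u$ and $v$ become components of the injection $B_*M'\to B_*M$ and of the surjection $B_*M\to B_*M''$. The injectivity makes $\pi_*Y_{\beta_i}$ a quotient of $\pi_*X_{\beta_i}$. The surjectivity makes $\pi_*w_{\beta_i}$ surjective, so that $\pi_*T_{\beta_i}$ is a submodule of $\pi_*Y_{\beta_i}$. Hence \emph{$\pi_*T_{\beta_i}$ lies in $\B[i]$}.

It follows that $\pi_*T_{\zeta_i}\cong\pi_*T_{\beta_{i-1}}$ lies in $\B[i-1]$. Since $N\geq2$, the map $\pi_*l_i\colon\pi_*T_{\beta_i}\to\pi_*T_{\zeta_i}$ is zero. So for the diagram $T$ the map $\pi_*(l-k)=-\pi_*k$ is bijective, and $\Hocolim T=0$ by \eqref{coeq}.
\end{proof}

\begin{coro}\label{half}
If $(f,g,h)$ is a distinguished triangle in $\D(A)$, then $\R(f)$ and $\R(g)$ are the first two maps of a distinguished triangle. In particular, $[\R(-),W]$ is a cohomological functor on $\D(A)$ for every $W\in\Ho(\M)$.
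\end{coro}

\begin{proof}
The triangle is isomorphic to the rotation of a mapping cone triangle. So the pair $(f,g)$ is isomorphic to the pair $(\iota,\partial)$ of a short exact sequence \eqref{cone}, and Lemma \ref{key} applies.
\end{proof}

\begin{prop}\label{ff}
The map $\R\colon[M,L]\to[\R M,\R L]$ is bijective for all $M,L\in\D(A)$.
\end{prop}

\begin{proof}
We use induction on $\dim M$. If $\dim M=0$, then Lemma \ref{proj}(i) and the natural isomorphism $\pi_*\R\cong H_*$ identify both sides, compatibly with $\R$, with $\Hom_A(H_*M,H_*L)$. Otherwise choose a triangle $M'\to P\to M\to M'[1]$ as in \eqref{res}. It gives a commutative diagram
{\small
\[\xymatrix@C=1.1em{
[P[1],L]\ar[r]\ar[d]&[M'[1],L]\ar[r]\ar[d]&[M,L]\ar[r]\ar[d]&[P,L]\ar[r]\ar[d]&[M',L]\ar[d]\\
[\R(P[1]),\R L]\ar[r]&[\R(M'[1]),\R L]\ar[r]&[\R M,\R L]\ar[r]&[\R P,\R L]\ar[r]&[\R M',\R L].}\]}%
The upper row is exact. The lower row is exact by Corollary \ref{half}, applied to the triangle and to its rotations. The four outer vertical maps are bijective by induction, and the five lemma applies.
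\end{proof}

\begin{prop}\label{surj}
Every $W\in\Ho(\M)$ is isomorphic to $\R M$ for some $M\in\D(A)$.
\end{prop}

\begin{proof}
We use induction on $\dim W$. If $\dim W=0$, let $M$ be $\pi_*W$ with zero differential. By Lemma \ref{proj}(i), the isomorphism $\pi_*\R M\cong\pi_*W$ is realized by a map, which is then an isomorphism. Otherwise choose a triangle \eqref{res}. By induction and Proposition \ref{ff}, the map $W'\to P$ is isomorphic to $\R(f)$ for a morphism $f$ of $\D(A)$. Let $M$ be a cone of $f$. By Corollary \ref{half}, $\R M$ is a cone of $\R(f)$. So is $W$, and hence $W\cong\R M$.
\end{proof}

Propositions \ref{ff} and \ref{surj} prove Theorem \ref{main}, and with it Corollary \ref{maincoro}.

\begin{remk}
In the proof of Lemma \ref{key}, the module $\bigoplus_i\pi_*T_{\beta_i}$ is the kernel of $H_*M'\to H_*M$. So $\Q^{-1}$ itself does not take every short exact sequence to a triangle. The defect occurs twice, at $\beta_i$ and at $\zeta_{i+1}$, and the two copies cancel in the homotopy colimit.
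\end{remk}

\subsection{Examples}

\begin{exmp}
Let $n\geq1$. The rings $\pi_*BP\langle n\rangle=\Z_{(p)}[v_1,\dots,v_n]$ and $\pi_*E(n)=\Z_{(p)}[v_1,\dots,v_n,v_n^{-1}]$ are $(2p-2)$-sparse, of graded global dimension $n+1$ and $n$, respectively. So $\R$ is an equivalence for $BP\langle n\rangle$ if $n+1<2p-2$, and for $E(n)$ if $n<2p-2$. This is the range in which \cite{PP21} provides an equivalence. It includes the examples $BP\langle2\rangle$ and $E(3)$ of \cite{Pat17}, now at all odd primes.
\end{exmp}

\section{Triangulated equivalences}

\subsection{Triangulated equivalences for module spectra}

In this subsection we assume $\gl A<N-1$. Then Lemma \ref{induction}(i) of the appendix gives
\begin{equation}\label{vanish}
[\Sigma X,Y]=0\qquad\text{for all }X,Y\in\LL.
\end{equation}

\begin{lem}\label{natural}
The morphism $\delta$ of \eqref{delta} is independent of choices, and it is natural with respect to morphisms of short exact sequences.
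\end{lem}

\begin{proof}
Take a morphism of short exact sequences, and let $(a',a,a'')$ be its image under $\Q^{-1}$. Make arbitrary choices for its source and target as in the proof of Lemma \ref{key}, and mark them by the indices $1$ and $2$. There is a map $c\colon Y_1\to Y_2$ with $cp_1=p_2a$ and $s_2c=(\Sigma a')s_1$. Then
\[(w_2c-a''w_1)\,p_1=v_2a-a''v_1=0,\]
so $w_2c-a''w_1$ factors through a map $\Sigma X_1'\to X_2''$. By \eqref{vanish} it is zero. Applying $\Hocolim$ gives $\delta_2\circ\Hocolim(a'')=\Sigma\Hocolim(a')\circ\delta_1$. The identity morphism gives the independence of choices.
\end{proof}

Thus $\R$ is a $\partial$-functor on $\Mod A$, in the terminology of \cite{Kel91}. The remaining step is the usual passage from such a functor to a triangulated one.

\begin{proof}[Proof of Theorem \ref{maintr}]
For a chain map $f\colon M\to L$, let $\delta_f\colon\R(M[1])\to\Sigma\R L$ be the morphism attached to \eqref{cone}. Put $\xi_M=-\delta_{1_M}$. This is an isomorphism, because $C(1_M)$ is acyclic. The chain maps
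\[C(1_M)\xto{1\oplus f}C(f)\xto{f[1]\oplus1}C(1_L)\]
define morphisms of the corresponding sequences \eqref{cone}. By Lemma \ref{natural},
\[\Sigma\R(f)\circ\xi_M=-\delta_f=\xi_L\circ\R(f[1]).\]
So $\xi$ is natural for chain maps, and hence for all morphisms of $\D(A)$. By Lemma \ref{key} the triangle $(\R(\iota),\R(\partial),\delta_f)$ is distinguished. The isomorphism $\xi_M$ identifies it with $(\R(\iota),\,\xi_M\R(\partial),\,-\Sigma\R(f))$, which is the rotation of
\[\R M\xto{\R(f)}\R L\xto{\R(\iota)}\R C(f)\xto{\xi_M\R(\partial)}\Sigma\R M.\]
Hence this last triangle is distinguished.
\end{proof}

\subsection{Franke's theorem for abelian categories}\label{general}

Let $\A$ be an abelian category with enough projectives and an autoequivalence $[1]$. Let $\B\subset\A$ be a Serre subcategory, stable under $[\pm N]$ for some $N\geq2$, such that direct sum is an equivalence $\prod_{0\leq i<N}\B[i]\to\A$. Let $\M$ be a simplicial stable model category and $F\colon\Ho(\M)\to\A$ a homological functor, with a natural isomorphism $F\Sigma\cong[1]F$, which has the properties (i) and (ii) of Lemma \ref{proj}. Write $\D^{([1],1)}(\A)$ for the derived category of differential objects $(M,\,d\colon M\to M[1])$ in $\A$. This is the setting of \cite[Section 4.2]{Pat17}.

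\begin{theo}\label{abelian}
If $\gl\A<N$, then Franke's functor $\R\colon\D^{([1],1)}(\A)\to\Ho(\M)$ is an equivalence. If $\gl\A<N-1$, it is a triangulated equivalence.
\end{theo}

\begin{proof}
The homology functor on $\D^{([1],1)}(\A)$ also has the properties of Lemma \ref{proj}. Indeed, for a projective $P$ with zero differential, the chain homotopy classes of maps $P\to L$ form the group $\Hom_\A(P,H_*L)$. This group is invariant under quasi-isomorphisms in $L$, so it equals $[P,L]$. Moreover, any $M$ with projective homology receives a quasi-isomorphism from $(H_*M,0)$.

The construction of $\R$ and all our proofs, including those of the appendix, use modules and the generator $S$ only through Lemma \ref{proj} and the splitting of Subsection \ref{graded}. They therefore apply with $\A$ in place of graded $A$-modules and $F$ in place of $\pi_*$.
\end{proof}

\begin{exmp}
Let $p$ be odd. By the work of Bousfield \cite{B85}, the functor $E(1)_*$ from $E(1)$-local spectra to $E(1)_*E(1)$-comodules satisfies these hypotheses after passing to opposite categories, with $N=2p-2$ and global dimension two; see the last example of \cite{Pat17}. Since $2<2p-3$, the homotopy category of $E(1)$-local spectra is triangulated equivalent to the derived category of differential comodules for every odd $p$, including $p=3$.
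\end{exmp}

\appendix
\section{The equivalence $\Q$}

We prove Proposition \ref{Qequi} and the vanishing \eqref{vanish}. The building blocks and the induction below are, up to duality, those which Franke uses for essential surjectivity (see \cite[Section 2.3]{R08}). Here they give full faithfulness as well.

\subsection{Elementary diagrams}

Suppose that $\pi_*P$ is projective and lies in $\B[i]$. Let $U_iP\in\LL$ be the diagram with $P$ at $\zeta_i$ and zero elsewhere. Let $V_iP\in\LL$ be the diagram with $P$ at $\beta_i$ and $\zeta_i$, with $l_i=1$, and zero elsewhere. Then $\Q U_iP=\pi_*P$ with zero differential, and $\Q V_iP=(\pi_*P)[1]\oplus\pi_*P$, where the differential maps the first summand identically onto the second. A finite sum of such diagrams is called \emph{elementary}.

\begin{lem}\label{elem}
If $E$ is elementary and $Y\in\LL$, then $\Q\colon[E,Y]\to\Hom_{\Mod A}(\Q E,\Q Y)$ is bijective, and $[\Sigma^jE,Y]=0$ for $0<j<N$.
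\end{lem}

\begin{proof}
The diagram $U_iP$ is the homotopy left Kan extension of $P$ from the vertex $\zeta_i$, and $V_iP$ is that of the arrow $P\to0$ from the edge $\beta_i<\zeta_{i+1}$. Passing to cofibres is a self-equivalence of the homotopy category of arrows. It takes $P\to0$ to $0\to\Sigma P$, and $k_{i+1}$ to $Y_{\zeta_{i+1}}\to C_{i+1}Y$. Hence the functors $(-)_{\zeta_i}$ and $C_{i+1}$, together with Lemma \ref{proj}(i), give bijections
\begin{align*}
[\Sigma^jU_iP,Y]&\cong[\Sigma^jP,Y_{\zeta_i}]\cong\Hom_A((\pi_*P)[j],\pi_*Y_{\zeta_i}),\\
[\Sigma^jV_iP,Y]&\cong[\Sigma^{j+1}P,C_{i+1}Y]\cong\Hom_A((\pi_*P)[j+1],\pi_*C_{i+1}Y).
\end{align*}
For $0<j<N$ these groups vanish for degree reasons. For $j=0$, by \eqref{dict}, they are the groups of chain maps $\Q U_iP\to\Q Y$ and $\Q V_iP\to\Q Y$, and the bijections are given by $\Q$.
\end{proof}

For $M\in\Mod A$ put $e(M)=\max(\pd H_*M,\pd B_*M)\leq\gl A<N$. We form the first step of a Cartan--Eilenberg resolution of $M$. Choose epimorphisms $P_0\to H_*M$ and $P_1\to B_*M$ from projectives, taking the identities if $e(M)=0$. Lift them to $P_0\to Z_*M$ and $P_1[1]\to M$. The lifts define a chain map $q\colon P_0\oplus(P_1[1]\oplus P_1)\to M$, whose source is $\Q E$ for an elementary $E$ by Lemma \ref{proj}(ii). The map $q$ induces the chosen epimorphisms on $H_*$ and $B_*$. Hence it is surjective on cycles, and surjective. We obtain a short exact sequence
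\begin{equation}\label{CE}
0\to M'\to\Q E\xto{q}M\to0
\end{equation}
which remains exact after applying $Z_*$, $B_*$ or $H_*$. If $e(M)=0$, then $q$ is an isomorphism. Otherwise $e(M')<e(M)$.

\subsection{The induction}

If $X'\to X\to X''\to\Sigma X'$ is a distinguished triangle with $X',X,X''\in\LL$, then
\begin{equation}\label{Qexact}
0\to\Q X'\to\Q X\to\Q X''\to0\quad\text{is exact,}
\end{equation}
because the connecting map $\pi_*C_iX''\to(\pi_*C_iX')[1]$ goes from $\B[i]$ to $\B[i+1]$.

\begin{lem}\label{induction}
Let $X,Y\in\LL$ and $e=e(\Q X)$.

{\rm (i)} $[\Sigma^jX,Y]=0$ for $0<j<N-e$.

{\rm (ii)} $\Q\colon[X,Y]\to\Hom_{\Mod A}(\Q X,\Q Y)$ is bijective.
\end{lem}

\begin{proof}
We use induction on $e$. Form \eqref{CE} for $M=\Q X$, and realize $q$ by a map $E\to X$ using Lemma \ref{elem}. By \eqref{dict}, this map is surjective on $\pi_*$ at every vertex. If $e=0$ it is an isomorphism, and we are done by Lemma \ref{elem}.

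Otherwise complete it to a distinguished triangle $X'\to E\to X\to\Sigma X'$. Then $\pi_*X'$ is a subdiagram of $\pi_*E$, so $X'\in\LL$, and $\Q X'\cong M'$ by \eqref{Qexact}. By induction, $[\Sigma^jX',Y]=0$ for $0<j\leq N-e$. Part (i) now follows from Lemma \ref{elem} and the exact sequence
\[[\Sigma^{j+1}X',Y]\to[\Sigma^jX,Y]\to[\Sigma^jE,Y].\]
Since $e<N$, we also have $[\Sigma X',Y]=0$. So $[X,Y]$ is the kernel of $[E,Y]\to[X',Y]$. By Lemma \ref{elem} and induction, $\Q$ identifies this with the kernel of $\Hom(\Q E,\Q Y)\to\Hom(\Q X',\Q Y)$, which is $\Hom(\Q X,\Q Y)$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{Qequi}]
By Lemma \ref{induction}(ii), $\Q$ is fully faithful. We show by induction on $e(M)$ that every $M$ lies in its essential image. Form \eqref{CE}. If $e(M)=0$, then $M\cong\Q E$. Otherwise, by induction and fullness, the inclusion $M'\to\Q E$ is isomorphic to $\Q(u)$ for a map $u\colon X'\to E$ in $\LL$. Let $X$ be a cone of $u$. Since \eqref{CE} is exact on cycles and on boundaries, $u$ is injective on $\pi_*$ at every vertex, and $\pi_*l_i\colon\pi_*X_{\beta_i}\to\pi_*X_{\zeta_i}$ is the component in $\B[i]$ of the inclusion $B_*M\subset Z_*M$. Hence $X\in\LL$, and $\Q X\cong M$ by \eqref{Qexact}.
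\end{proof}

\end{document}
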